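\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1:} }
\newcommand{\qed}{\hfill$\Box$\par\bigskip}
\date{}
\begin{document}

\begin{center}\textbf{\large SMALL NOISE ASYMPTOTICS FOR INVARIANT DENSITIES\\[2mm]
WITHOUT A FINITENESS CONDITION:\\[2mm]
A CRITERION AND A SMOOTH COUNTEREXAMPLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
We study the invariant density $\varphi^\eps$ of a nondegenerate diffusion with noise of size $\eps$, allowing the limiting o.d.e.\ to have arbitrary limit sets. We show that $-\eps^2\ln\varphi^\eps$ converges whenever the minimal sets of the o.d.e.\ have zero length in a metric defined by a control problem, and we characterize the limit. This covers countably many equivalence classes, every Lipschitz drift in the plane, and every $C^{1,1}$ drift in dimension three. We then show that some hypothesis is necessary: in high dimension there is a $C^\infty$ system for which the limit does not exist, so that its invariant measures satisfy no large deviation principle.

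\section{Introduction}

When a deterministic problem has many solutions, one hopes that a vanishing noise will select one of them. For a diffusion with invariant density $\varphi^\eps$, the function $W^\eps=-\eps^2\ln\varphi^\eps$ solves a viscous Hamilton--Jacobi equation, whose inviscid limit usually has many solutions. The question is whether $W^\eps$ converges.

The known positive answers restrict the dynamics. Freidlin and Wentzell \cite{FW} proved the large deviation principle when the limit sets fall into finitely many equivalence classes. Sheu \cite{She} and Day \cite{Day} studied the density for one stable equilibrium. Biswas and Borkar \cite{BB} treated one equilibrium, and then finitely many, under a weak drift condition on $\R^d$. More recent work covers a locally finite set of equilibria \cite{Puh}, an attractor consisting of one class \cite{MQSY}, and the weak KAM description for finitely many equilibria \cite{GH}. For the different cell problem of a mechanical Hamiltonian, Liu, Tran and Yu \cite{LTY} found divergent examples of any finite smoothness. Their mechanism uses two wells and is not available here.

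We ask whether the hypothesis on the limit sets in \cite{BB} can simply be deleted. Theorem 1 shows that it can in dimensions at most three, and replaces it by a much weaker condition in general. Theorem 2 shows that it cannot in high dimension, even for $C^\infty$ coefficients. The dimension of the example is very large, and we do not determine the smallest dimension $d\ge4$ in which a smooth example exists.

Theorem 1 combines the max-balance equations of Puhalskii \cite{Puh}, which for finite graphs appear in \cite{SS}, with the Sard-type arguments of Mather \cite{Mat} and of Fathi, Figalli and Rifford \cite{FFR}. A hypothesis like ours is used for a discount problem in \cite{NYZ}. The example borrows four known ideas: Whitney's winding arc \cite{Whi}, renormalization of H\'enon maps \cite{CLM,Haz}, Hooper's nested computations \cite{Hoo}, and computing in a register without clearing it \cite{BC}. We prove all that we need about them.

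Section 2 states the results. Section 3 describes the limit points through a control problem, and Section 4 proves Theorem 1. Sections 5 and 6 construct the example, and Section 7 proves Theorem 2.

\section{The small noise asymptotics}

Consider
\[
dX(t)=b(X(t))dt+\eps\sigma(X(t))dB(t)
\]
in $\R^d$, under the following assumptions.
\begin{enumerate}
\item $b$ and $\sigma$ are bounded and Lipschitz.
\item $a=\sigma\sigma^T$ is uniformly positive definite.
\item $b(x)^Tx\le-c\|x\|^\beta$ for large $\|x\|$, for some $c>0$ and $0<\beta\le1$.
\end{enumerate}
These are the first three assumptions of \cite{BB}, with less smoothness. For small $\eps$ there is a unique invariant probability $\mu^\eps$, with a positive continuous density $\varphi^\eps=e^{-W^\eps/\eps^2}$. The action of a path is
\[
S_T(\phi)=\frac12\int_0^Tu^Ta^{-1}(\phi)u\,dt,\qquad u=\dot\phi-b(\phi).
\]
Let $V_T(x,y)$ be the least action from $x$ to $y$ in time $T$, and put
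\[
V=\inf_TV_T,\qquad \delta(x,y)=V(x,y)+V(y,x).
\]
The function $V$ is Lipschitz and satisfies the triangle inequality. A \emph{class} is a maximal set on which $\delta$ vanishes. Let $\M$ be the closure of the union of the compact minimal sets of $\dot x=b(x)$. It is compact. Call a continuous function $W$ \emph{balanced} if $\min W=0$,
\begin{equation}\label{B1}
W(y)=\min_{x\in\M}[W(x)+V(x,y)]\qquad(y\in\R^d),
\end{equation}
and, for every partition of $\M$ into nonempty compact sets $A,A'$,
\begin{equation}\label{B2}
\min_{x\in A,\,y\in A'}[W(x)+V(x,y)]=\min_{x\in A',\,y\in A}[W(x)+V(x,y)].
\end{equation}

\head{Theorem 1}
Every limit point of $W^\eps$ is balanced. If $(\M,\delta)$ has zero one-dimensional Hausdorff measure, there is exactly one balanced function, and $W^\eps$ converges to it locally uniformly. This holds in each of the following cases:
\begin{itemize}
\item[(a)] $\M$ meets at most countably many classes;
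\item[(b)] $d\le2$;
\item[(c)] $d=3$ and $b\in C^{1,1}$;
\item[(d)] $d\ge2$, $b\in C^{d-2,1}$, and the points of $\M$ that are not equilibria lie in countably many classes.
\end{itemize}

When $\M=\{0\}$ the limit is $V(0,\cdot)$, as in \cite{BB}.

\head{Theorem 2}
For some $d$ there are $C^\infty$ coefficients $b,\sigma$, with all derivatives bounded and satisfying assumptions 1--3, such that $\lim_{\eps\downarrow0}W^\eps(x)$ fails to exist for some $x$. The measures $\mu^\eps$ satisfy no large deviation principle with speed $\eps^{-2}$.

\section{The control formulation}

\head{Lemma 1}
Every sequence $\eps\downarrow0$ has a subsequence along which $W^\eps$ converges locally uniformly. The limit $W$ is Lipschitz, tends to $\infty$ at infinity, has minimum $0$, and is the rate function of $\mu^\eps$ along the subsequence.

\head{Proof}
The density is a weak solution of
\[
\mathrm{div}\big(\tfrac{\eps^2}2a\nabla\varphi+(\tfrac{\eps^2}2\mathrm{div}\,a-b)\varphi\big)=0
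\]
(\cite{BKRS}, Chapter 1). After dilation by $\eps^{-2}$ the coefficients are uniformly bounded and elliptic. Harnack's inequality (\cite{GT}, Theorem 8.20) gives
\[
|W^\eps(x)-W^\eps(y)|\le C(\|x-y\|+\eps^2).
\]
Let $U=\exp(\alpha(1+\|x\|^2)^{\beta/2}/\eps^2)$ with $\alpha$ small. The generator applied to $U$ is at most $-U^{1/2}$ outside a fixed ball and at most $e^{C/\eps^2}$ inside it. Hence $\int U^{1/2}d\mu^\eps\le e^{C/\eps^2}$. The claims follow from these two estimates and $\int\varphi^\eps=1$, by the Arzel\`a--Ascoli theorem and Laplace's method. \qed

\head{Lemma 2}
Let $\mathcal E_s,\mathcal B_s$, $s\in\mathbb Z$, be the time shifts of two events for a stationary process, and let $T\ge1$. Suppose that whenever $\mathcal E_s$ and $\mathcal E_t$ occur with $t\ge s+T$, some $\mathcal B_r$ with $s\le r\le t$ occurs. Then $\mathbb P(\mathcal E_0)\le2(T+1)\mathbb P(\mathcal B_0)$.

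\head{Proof}
On $[1,n]$ the numbers of occurrences satisfy $\#\mathcal E\le(T+1)(2\#\mathcal B+1)$. Take expectations and let $n\to\infty$. \qed

\head{Lemma 3}
Every limit $W$ in Lemma 1 is balanced.

\head{Proof}
We use the following fact.

\smallskip
$(*)$ If $K$ is compact and $U$ is a neighbourhood of $\M$, the least action of a path staying in $K\setminus U$ for time $T$ tends to $\infty$ with $T$.
\smallskip

\noindent Otherwise there are arbitrarily long such paths with arbitrarily small action. A limit of them is a forward orbit whose closure avoids $\M$, although it contains a minimal set.

By Lemma 1 and the sample path large deviation principle, uniform in the initial point (\cite{FW}, Chapter 5), the stationary process on $[0,T]$ has rate function $W(\phi(0))+S_T(\phi)$ along the subsequence. Stationarity gives $W(y)=\min_x[W(x)+V_T(x,y)]$, and in particular $W(y)\le W(x)+V(x,y)$. Concatenating minimizers backwards yields a bounded path $\phi$ on $(-\infty,0]$, of finite action, with $W(y)\ge W(\phi(t))+V(\phi(t),y)$ for all $t$. By $(*)$ it accumulates on $\M$. This proves (\ref{B1}).

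Let $h,h'$ be the two sides of (\ref{B2}), and let $U,U'$ be disjoint closed $r$-neighbourhoods of $A,A'$. For suitable $T_1$, the event $\mathcal E_0=\{X(0)\in U,\ X(T_1)\in U'\}$ has probability at least $e^{-(h+r)/\eps^2}$ for small $\eps$. Let $\mathcal B_0$ be the event that, during $[0,T+1]$, the path either visits $U'$ and later $U$, or avoids the interior of $U\cup U'$ for a time $T$. Lemma 2 applies.

The first alternative has rate at least $h'-Cr$. A path of rate at most $h'$ stays in the compact set $\{W\le h'\}$, so by $(*)$ the second alternative has rate at least $h'$ for large $T$. Hence $h\ge h'-Cr$. Let $r\downarrow0$ and use symmetry. \qed

\section{Proof of Theorem 1}

Let $W_1,W_2$ be balanced and put $f=W_1-W_2$. By (\ref{B1}), $|f(x)-f(y)|\le\delta(x,y)$, so $f(\M)$ is a null set. Suppose $f$ is not constant on $\M$. Choose $c\notin f(\M)$ between its extreme values, and partition $\M$ into $A=\{f>c\}$ and $A'=\{f<c\}$. The left side of (\ref{B2}) for $W_1$ exceeds that for $W_2$ by more than $c$, whereas the right side exceeds it by less than $c$. This is impossible. So $f$ is constant on $\M$, and $f=0$ by (\ref{B1}) and the normalization. Convergence follows from Lemmas 1 and 3.

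Case (a) is immediate. For the others we use two results in the form given in \cite{FFR} (Appendix A and Section 2.4).
\begin{itemize}
\item \emph{Ferry's lemma.} If a semi-metric $\delta$ on $E\subset\R^n$ satisfies $\delta(x,y)\le C\|x-y\|^p$ with $p>1$, then $(E,\delta)$ has zero $n/p$-dimensional measure.
\item \emph{The Morse--Norton lemma.} Any $E\subset\R^n$ is a countable union of sets $E_i$, contained in $C^1$-embedded compact discs $D_i$, such that every $g\in C^{k,1}$ vanishing on $E$ satisfies $|g(x)|\le C_i\|x-y\|^{k+1}$ for $x\in D_i$, $y\in E_i$.
\end{itemize}

Let $\Phi_t$ be the flow of $b$. We have $\delta(y,\Phi_ty)=0$ on minimal sets, and hence on $\M$ by continuity. The path $(1-t)\Phi_tx+t\Phi_ty$ shows that $V(x,\Phi_1y)\le C\|x-y\|^2$. Thus $\delta(x,y)\le C\|x-y\|^2$ on $\M$, and Ferry's lemma gives (b).

For (d), apply the Morse--Norton lemma to the zero set of $b$. Join $x,y\in E_i$ inside $D_i$ by a curve of length $O(\|x-y\|)$, run at speed $\|x-y\|^{d-1}$. This gives $\delta(x,y)\le C\|x-y\|^d$, and Ferry's lemma applies.

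In case (c) the equilibria are handled in the same way. The orbit of every other point of $\M$ meets one of countably many transversal two-dimensional discs, on which the quadratic bound suffices. \qed

\section{A clock and its dial}

We turn to Theorem 2. A slow variable $z$ will feel, on average, a sum of rescaled copies of one vector field, with geometrically decreasing amplitudes. This sum makes the relative weights of two regions depend on the parity of a certain scale determined by $\eps$. The sum itself is not smooth, so we generate it with smooth fast variables. This section builds a \emph{clock}, which supplies small amplitudes at rare times, and a \emph{dial}, which issues instructions at those times.

Fix a large integer $P$, and put $\rho=4^{-P}$ and $T_n=P^n$. The symbols $O,o,\asymp$ refer to $P\to\infty$, uniformly in $n$, and $C_P$ denotes constants depending only on $P$. After $P$ we choose a very small $\eta>0$ and put $\eta_n=\eta^{2^n}$. A quantity is \emph{$n$-negligible} if it is at most $C_P^{n+1}\eta_n$.

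The clock is the H\'enon recursion
\[
x_{k+1}=f_0(x_k,x_{k-1}),\qquad f_0(x,y)=a_0-x^2-\eta y.
\]
Let $\mathcal F_n$ consist of the real holomorphic functions $f$ on $\{|x|,|y|<5\}$ with
\[
|f(x,0)-f(0,0)+x^2|\le\rho^{1/2}|x|^3,\quad |f(0,0)-2|\le\rho^{1/3},\quad|\partial_yf|\le\eta_n.
\]
A \emph{round} is a sequence $x_0,\dots,x_P\in[-3,3]$ with $|x_0|,|x_P|\le\rho^{1/2}$, $x_1>0$ and $x_2,\dots,x_{P-1}<0$.

\head{Lemma 4}
There are $a_0$, functions $f_n\in\mathcal F_n$ and reals $c_n,\rho_n$ with $|\rho_n|\asymp\rho$, such that the following hold, where $\phi_n=f_n(\cdot,0)$.
\begin{itemize}
\item[(i)] The equations $x_{l+1}=f_n(x_l,x_{l-1})$, $0<l<P$, have a solution depending holomorphically on $|x_0|,|x_P|\le\frac12$, with $|\partial x_l/\partial x_0|\le\eta_n^l$. A round solving them up to errors $\nu\le\rho^4$ is within $O(\nu)$ of this solution.
\item[(ii)] If two consecutive rounds solve the recursion for $f_n$ up to errors $\nu\le\rho^4$, and their ends are $\xi',\xi,\xi''\in[-3,3]$ in the coordinate $(x-c_n)/\rho_n$, then $|\xi''-f_{n+1}(\xi,\xi')|\le\rho^{-3}\nu$.
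\item[(iii)] For $|\xi|\le3$ the $\phi_n$-orbit of $\rho_n\xi$ makes a round. The quantities $c_n$, \ $\rho_n(\phi_n^{P-1})'(\phi_n(0))-1$, and $\phi_{n+1}(\xi)-\phi_n^P(\rho_n\xi)/\rho_n$ for $|\xi|<5$, are $O(C_P\eta_n)$.
\end{itemize}

\head{Proof}
Given $f_n\in\mathcal F_n$, write $\phi=\phi_n$ and $a_n=\phi(0)$. Let $x_-$ be the fixed point near $-2$. Let $\bar x_{P-1},\dots,\bar x_1$ be the successive preimages of $0$ with the signs of a round. Then $\bar x_l-x_-\asymp4^{l-P}$ for $l\ge2$. The multipliers $\tau_l=\phi'(\bar x_l)$ satisfy
\begin{equation}\label{tau}
\begin{gathered}
\tau_1=-4+o(1),\qquad \tau_{P-1}=2\sqrt2+o(1),\\
3.69\le\tau_l=4+O(4^{l-P}+\rho^{1/3})\qquad(2\le l\le P-2),
\end{gathered}
\end{equation}
and their product $\Pi$ has $|\Pi|\asymp1/\rho$. The same holds along any round as in (i).

Solving the $l$-th equation for $x_l$ gives a contraction, with constants $\frac12$ in $x_{l+1}$ and $\eta_n/2$ in $x_{l-1}$. This proves (i), with $|\partial x_1/\partial x_P|\asymp\rho$. By Cauchy's estimate, $\phi^{P-1}(\bar x_1+t)=\Pi t+O(t^2/\rho^2)$ for $t=o(\rho)$.

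Since $a_n-\bar x_1=\frac23(a_n-2)+O(\rho^{1/2})$, this difference changes sign as $a_n$ crosses $[2-\rho^{1/3},2+\rho^{1/3}]$. When $|\Pi^2(a_n-\bar x_1)|\le3$ we obtain
\[
\Pi\,\phi^P(\xi/\Pi)=\Pi^2(a_n-\bar x_1)-\xi^2+O(\rho)\qquad(|\xi|\le10).
\]
For two rounds $x_{-P},\dots,x_P$ the only remaining equation is $x_1=f_n(x_0,x_{-1})$. Solving it for $x_P$ gives $x_P=\Psi(x_0,x_{-P})$, where $\Psi=\phi^P(x_0)+O(C_P\eta_n)$ and $|\partial_2\Psi|\le C_P\eta_n^P$.

Choose $c_n$ with $\partial_1\Psi(c_n,c_n)=0$, put $\rho_n=-2/\partial_1^2\Psi(c_n,c_n)$, and let $f_{n+1}$ be $\Psi$ in the new coordinate. Then (ii) and (iii) hold. By Cauchy's estimate $f_{n+1}\in\mathcal F_{n+1}$, apart from the condition on $a_{n+1}=\Pi^2(a_n-\bar x_1)+O(\rho)$. Everything is continuous in $a_0$. So an interval of values of $a_0$ on which $a_n$ crosses its allowed range contains one on which $a_{n+1}$ does. Take $a_0$ in the intersection. \qed

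Composing the coordinate changes defines the \emph{level $n$ position} $\xi$ of a point $x$, with $dx=s_n\,d\xi$ and $s_n=\rho_0\cdots\rho_{n-1}$. The points $\xi=0$ converge to a point $x_*$, whose level $n$ position is $n$-negligible.

A \emph{$0$-block} is one step of the clock. An \emph{$(n+1)$-block} consists of $P$ consecutive $n$-blocks whose level $n$ end positions form a round. The ends of an $n$-block are required to have level $n$ positions in $[-3,3]$. The time of the $l$-th point of a level $n$ round, $0<l<P$, has \emph{level} $n$ and \emph{index} $l$.

Iterating Lemma 4(i) gives the exact $n$-block $X^n_k(\xi',\xi)$, $-T_n\le k\le0$, with ends $\xi',\xi$. For $n\ge1$ it is holomorphic and bounded by $3$ on $|\xi'|,|\xi|\le200$. A block with errors $\nu$ is within $\rho^{-4n}\nu$ of the exact block with the same ends.

\head{Lemma 5}
There are intervals $I_n$ with end points $\pm2+o(1)$ such that:
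\begin{itemize}
\item[(i)] If the errors are at most $\nu\le\rho^{20(n+1)}$, an $n$-block ending at $\xi\in I_n$ is followed by an $n$-block ending in $I_n$, within $3\eta_n+\rho^{-3n}\nu$ of $\phi_n(\xi)$.
\item[(ii)] If moreover $|\xi|\le1.95|\rho_n|$ and $\nu\le\rho^{20(n+2)}$, it is followed by an $(n+1)$-block ending in $I_{n+1}$.
\item[(iii)] Every subinterval of $I_n$ of length $t<1$ contains a point whose $\phi_n$-orbit enters $\{|\xi|\le1.9|\rho_n|\}$ within $O(P^2+P\ln(1/t))$ steps.
\end{itemize}

\head{Proof}
Write $\phi=\phi_n$ and put $I_n=[\phi^2(0)-50\rho^2,\ \phi(0)+10\rho^2]$. Since $\phi^2(0)-x_-\asymp\rho$, the map $\phi$ sends $I_n$ into itself with a margin $\rho^2$. This gives (i) for $n=0$. If (i) holds for $n$, the $P$ blocks following a position in $c_n+\rho_nI_{n+1}$ form a round, by Lemma 4(iii). This gives (ii), and Lemma 4(ii) gives (i) for $n+1$.

For (iii), let $x_+$ be the other preimage of $x_-$, and put $d_0=x_+-\phi(0)\asymp\rho$. In the metric $|dx|/\sqrt{(x-x_-)(x_+-x)}$, the derivative of $\phi$ has modulus $(2+o(1))|x|/\sqrt{d_0+x^2}$. There are three cases.
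\begin{itemize}
\item If $|x|\ge\sqrt{d_0}$, this is at least $1.4$.
\item If $\rho^{0.6}\le|x|<\sqrt{d_0}$, it is at least $c\rho^{0.1}$, and the next $P/2$ steps each contribute a factor $1.9$.
\item If $1.9|\rho_n|\le|x|<\rho^{0.6}$, the orbit returns near $0$ after $P$ steps, with derivative $(2+o(1))|x/\rho_n|>3$.
\end{itemize}
So an orbit avoiding the target splits into stretches of at most $P$ steps, each expanding by $1.4$, and a last piece with derivative at least $\rho$. As $I_n$ has bounded length in this metric, (iii) follows. \qed

The dial will solve the variational equation of the clock, modified by kicks. Its direction of kicking is chosen so that irregular behaviour at very high levels cannot disturb the lower ones.

\head{Lemma 6}
There is $\kappa\in C^\infty(\R)$, with $\|\kappa\|_{C^1}\le C_P$, such that for $n\ge1$, $\xi',\xi\in[-3,3]$ and $k\in\{0,-T_0,\dots,-T_{n-1}\}$, the difference
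\[
\kappa(X^n_k)-\partial_\xi X^n_{k-1}/\partial_\xi X^n_k
\]
is $n$-negligible. Near the level $n$ positions $\pm2$, $\kappa$ equals this quotient for $k=0$, $\xi'=0$. Near $x=\pm2$ it vanishes.

\head{Proof}
By (\ref{tau}) and downward induction on $j$, $\partial_\xi X^n_{-T_j}/s_n\in[0.3,0.4]$. So the formula $Y_n(X^n_k(0,\xi))=X^n_{k-1}(0,\xi)$, $|\xi|\le4$, defines $Y_n$ on $n+1$ disjoint intervals. By Cauchy's estimates $\|Y_n\|_{C^r}\le C_{P,r}^{n+1}$.

The times $k$ and $k-1$ lie in the last two $(n-1)$-blocks. By Lemma 4(i), the corresponding values depend on $\xi'$ only by $O(\eta_{n+2})$. Hence the domain of $Y_{n+1}$ lies in the part $|\xi|\le3$ of the domain of $Y_n$, and $|Y_{n+1}-Y_n|\le C_P^{n+1}\eta_{n+2}$ there. Interpolation gives $\|Y_{n+1}-Y_n\|_{C^r}\le C_{P,r}^{n+1}\eta_{n+1}$.

Let $\chi_n$ be a cutoff supported in the domain of $Y_n$ and equal to $1$ where $|\xi|\le3.5$. The series $Y=\chi_1Y_1+\sum_{n\ge1}\chi_{n+1}(Y_{n+1}-Y_n)$ converges in every $C^r$. Take $\kappa=Y'$. \qed

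The dial is a pair $(w,w^-)$. At a step at which the clock shows $x$, it first receives a \emph{kick} $\Delta\cdot(1,\kappa(x))$ and is then replaced by $(p-2xw-\eta w^-,\,w)$. Put
\[
\alpha_l=1+0.04(l-1)\quad(1\le l\le4),\qquad\alpha_5=-\tfrac13,
\]
\[
v_1=\alpha_1+\tfrac14(\alpha_2-1),\quad v_l=\alpha_l-\tfrac14(\alpha_{l+1}-1)\ \ (2\le l\le4),\quad v_l=0\ \ (l\ge5).
\]
A kick at a time of index $l$ is \emph{regular} if $\Delta=-v_l$.

On an exact $n$-block, $w^\circ_k=\partial_\xi X_k^n/s_n$ is the solution of the variational equation with end values $0$ and $1$. By Lemma 6, a kick at one of the times $0,-T_0,\dots,-T_{n-1}$ adds a multiple of $(w^\circ_k,w^\circ_{k-1})$, up to an $n$-negligible error. Continuing this multiple back to the start of the block shows:

\smallskip
$(**)$ Up to $n$-negligible errors, such a kick is equivalent to a change in the dial's value at the end of the block.
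\smallskip

\noindent For $n=0$ this is clear, since $w^-$ is multiplied by $\eta$.

Now take an exact clock orbit through two $n$-blocks starting at $\xi'$ and $\xi$, with regular kicks inside them and no kick between them. Eliminating the interior values round by round, as in Lemma 4, relates the dial's three end values by
\begin{equation}\label{lin}
w''=\partial_xf_n(\xi,\xi')\,w+\partial_yf_n(\xi,\xi')\,w'+G_n(\xi,\xi').
\end{equation}
Here $G_0=p$, and $G_n$ is holomorphic by the last part of Lemma 6. In this elimination a forcing term is multiplied by at most $\rho^{-2}$ per level.

\head{Lemma 7}
One can choose $p$ so that $G_n=1+o(1)$ and $|\partial_yG_n|\le\eta_n$ for all $n$.

\head{Proof}
Write $G=G_n(\cdot,0)$. We maintain inductively the bound on $\partial_yG_n$ and
\[
|G(0)-1|\le\tfrac12,\quad|G'(0)|\le\sum_{i<n}C_P^{i+1}\eta_i,\quad|G(x)-G(0)-G'(0)x|\le\rho^{1/2}|x|^2.
\]
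Put $x_l=\phi_n^l(\rho_n\xi)$. By (\ref{lin}) and $(**)$, $G_{n+1}(\xi,\xi')$ differs by a holomorphic $n$-negligible term from $w_P$, where
\begin{equation}\label{rec}
w_1=G(x_0),\qquad w_{l+1}=G(x_l)+\phi_n'(x_l)(w_l-v_l).
\end{equation}

First let $\xi=0$. Solving backwards from a bounded value of $w_P$ gives bounded $w_l$, with $w_1=1+\frac13(G(0)-1)+o(1)$. Since (\ref{rec}) is affine, its actual end value is $\Pi\big(\frac23(G(0)-1)+o(1)\big)$. So if $G(0)$ crosses $[\frac12,\frac32]$ on an interval of values of $p$, then $G_{n+1}(0,0)$ does so on a subinterval, on which $G(0)=1+o(1)$.

For general $\xi$, subtract the recursion for $\xi=0$. For $l\ge1$ the point $x_l$ changes by $O(4^l\rho^2|\xi|^2)$, and a source at step $l$ is amplified by $O(4^{P-l})$. Hence $w_P$ changes by
\[
\rho_n(\phi_n^{P-1})'(\phi_n(0))\,G'(0)\,\xi+O(P\rho|\xi|^2).
\]
With Lemma 4(iii), this reproduces the two derivative bounds.

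Finally, $\xi'$ acts only through the preceding round. As in Lemma 4(i), its influence on the clock and on the dial is multiplied there by $O(\eta_n)$ at each step. So $|\partial_yG_{n+1}|\le C_P\eta_n^{P-2}\le\eta_{n+1}$. Take $p$ in the intersection of the intervals. \qed

We let the dial choose its own kicks. Fix a smooth $\psi$ with $|\psi|\le0.805$, equal to $w$ on $[-0.8,0.8]$ and to $w-v_l$ on $[\alpha_l-0.01,\alpha_l+0.01]$ for $l\le4$. At each step an auxiliary variable is updated by $\tilde w\leftarrow w+\eta\tilde w$, and then $\Delta=\psi(\tilde w)-\tilde w$.

\head{Lemma 8}
Let the clock run through consecutive $N$-blocks with ends in $I_N$. Suppose all updates have errors at most $\nu\le\rho^{20(N+1)}$, and $|w|,|w^-|,|\tilde w|<10$ initially. These bounds persist. From the second block on, at every time of level at most $N-2$ and index $l$, we have $|\tilde w-\alpha_l|\le0.01$ if $l\le4$, and $|\tilde w|\le0.85$ otherwise.

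\head{Proof}
The value $w^+$ of $w$ after a kick always has $|w^+|\le0.81$, which gives the persistence.

Call an $n$-block \emph{regular} if all its interior kicks are regular. Call it \emph{orderly} if this holds except possibly at the times $T_0,\dots,T_{n-1}$ before its end. Its \emph{virtual solution} has the same state after the initial kick, and the same errors, but regular interior kicks. Let $\hat w$ be the end value of the virtual solution.

If an $n$-block starts at $\xi$ with the value $w^+$ and follows an orderly $n$-block, then
\begin{equation}\label{virt}
\hat w=G_n(\xi,0)+\phi_n'(\xi)w^++O\big(C_P^{n+1}\eta_n+\rho^{-15(n+1)}\nu\big).
\end{equation}
This holds for any kicks, provided that they and the dial's values at the starts of the two blocks are at most $\rho^{-2}$. Indeed, the clock is within $O(\rho^{-4n}\nu)$ of an exact orbit through both blocks. This deviation and the dial's errors act as forcing terms, which are amplified by at most $\rho^{-4(n+1)}$. The irregular kicks are removed by $(**)$, and (\ref{lin}) applies.

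We claim, for $n\le N$ and $n$-blocks after the first $T_0+\dots+T_{n-1}$ steps:
\begin{itemize}
\item[(a)] the block is orderly;
\item[(b)] if $|\hat w|\le1.2$, it is regular;
\item[(c)] if $|\hat w-1|\le2.31$, the lemma's assertion about $\tilde w$ holds at all its interior times. The same is true if it is regular.
\end{itemize}
For $n=0$ there is nothing to prove. Consider an $(n+1)$-block. By (\ref{virt}), the values $\hat w_1,\dots,\hat w_P$ of its virtual solution obey (\ref{rec}) up to small errors, with the extra term $\phi_n'(x_0)w^+$ in the first equation. Thus $\hat w_P=1+\phi_{n+1}'(\xi)w^++o(1)$, and $|\hat w_P-1|\le3.3$. Solving backwards with (\ref{tau}) gives
\[
|\hat w_{P-1}|\le1.18,\quad|\hat w_l|\le0.6\ \ (5\le l\le P-2),\quad\hat w_l=\alpha_l+o(1)\ \ (l\le4).
\]
By (b) and induction on $l$, the actual solution agrees with the virtual one through the first $P-1$ sub-blocks, and these are regular. The last sub-block is orderly. This proves (a).

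If $|\hat w_P|\le1.2$, then $|\hat w_{P-1}|\le0.79$. So that kick is regular too, and (b) applies to the last sub-block. This proves (b).

Whatever the kick at index $P-1$, (\ref{virt}) shows that the virtual end value of the last sub-block is within $2.84\cdot0.81+o(1)\le2.31$ of $1$. So (c) applies to every sub-block. If $|\hat w_P-1|\le2.31$, then also $|\hat w_{P-1}|\le0.83$. If the block is regular, the kick at index $P-1$ vanishes, which forces $|\tilde w|\le0.805$. This proves (c).

In particular the assertion holds inside every $(N-1)$-block of an $N$-block. \qed

\section{The drift}

Put
\[
\lambda=(P-4)^3,\quad\lambda'=(P-2)^3,\quad m=P^5,\quad L=2^{m-2},\quad M=P^4,\quad K=P^{100}.
\]

\paragraph{The pattern.}
List the points of $\{0\}^2\times\{0,4\}^{m-2}$ as $o_1,\dots,o_L$, with consecutive points adjacent. Choose a smooth curve $\Gamma\subset\R^m$ that coincides with the first axis outside the ball $\|u\|\le0.05$. Going from left to right, it is to pass through $o_1/\lambda,\dots,o_L/\lambda$ in turn, each time along a straight segment of direction $-e_1$ and half-length $2/\lambda$.

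To obtain it, take a self-avoiding path in $4\mathbb Z^m$ that uses the second coordinate for return lanes, round the corners, and scale by $1/\lambda$. Its tube of radius $1/\lambda$ is embedded and its curvature is $O(\lambda)$. Consecutive marked points are $O(1/\lambda)$ apart along $\Gamma$, and the first and last are within $O(1)$ of $\mp e_1$ along $\Gamma$.

Write $u=(u_1,u^\perp)$ and $\varrho=\lambda\,\mathrm{dist}(u,\Gamma)$. Define the \emph{wall} and the two \emph{slopes} as
\[
\{0.2\le\varrho\le0.3,\ |u_1|\le0.45\},\qquad\{0.3\le\pm u_1\le0.4,\ \|u^\perp\|\le0.35\}.
\]
Let $\chi_0,\chi_\pm$ be cutoffs equal to $1$ within distance $P^{-20}$ of these sets and to $0$ beyond $2P^{-20}$. Let $\chi$ be a $1$-periodic cutoff, equal to $0$ on $[-0.1,0.1]$ and to $1$ on $[0.2,0.8]$. Put
\[
H(u,y)=-2\lambda\chi_0(u)\nabla\mathrm{dist}(u,\Gamma)-\chi_+(u)e_1+\chi_-(u)(1+M\chi(y))e_1.
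\]
Then $\|H\|\le2M$. With $r_j=\lambda^{-j}$ and $\ell_j=(\lambda')^{1-j}$, define for $j\ge1$
\[
H_j(z,y)=\sum_{c\in r_{j-1}\mathbb Z^m}\sum_{i=1}^LH\Big(\frac{z-c}{r_j}-o_i,\ \frac y{\ell_j}\Big)=H_1\big(\lambda^{j-1}z,(\lambda')^{j-1}y\big).
\]

The \emph{cell} of level $0$ has centre $0$. A cell of level $j$ with centre $c$ has $L$ children, with centres $c+r_{j+1}o_i$. In it we use the coordinate $u=(z-c)/r_j$, and we call $\{|u_1|,\|u^\perp\|\le0.49\}$ its \emph{cylinder}.

On the cylinder $H_j=H(u,y/\ell_j)$. The field $H_{j-1}$ is due to the parent's wall: it points towards the axis and vanishes for $\|u^\perp\|\le0.19$. The fields $H_i$ with $i\le j-2$ vanish there, because the cylinder lies in the ball $\|u\|\le0.06$ of the parent.

\paragraph{One step.}
The variables are $z\in\R^m$, $y\in\R/\mathbb Z$, the clock $(x,x^-)$, the dial $(w,w^-,\tilde w)$, and quaternions $q_i,E_i$ for $1\le i\le m+2$. Put $\zeta=(z,\,y,\,1/(\lambda-1))$. A step consists of four stages.
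\begin{enumerate}
\item Update $\tilde w$.
\item Execute instruction $l$ if $\tilde w$ is near $\alpha_l$:
\begin{itemize}
\item[$l=1$:] $E_i\leftarrow E_i/K+q_i$;
\item[$l=2$:] $z\leftarrow z+(x-x_*)^{2P^3}h\big((\bar E_iq_i)_i\big)$, then $q_i\leftarrow q_i\mathbf j$;
\item[$l=3$:] $q_i\leftarrow q_i\mathbf j^{-1}$, then $E_i\leftarrow K(E_i-q_i)$, then $q_i\leftarrow q_i\mathbf j$ for $i\ne m+1$;
\item[$l=4$:] $q_i\leftarrow q_i\mathbf j^{-1}$ for $i\ne m+1$.
\end{itemize}
\item Apply to $E_i$ a radial flow that fixes $\{|E|\le2\}$ and takes $\{|E|\le10K\}$ into $\{|E|\le3\}$. Apply to $q_i$ the time-one map of $\dot q=(1-|q|^2)q$.
\item Kick and advance the dial, advance the clock, and set $q_i\leftarrow q_ie^{2\pi\mathbf i\zeta_i}$.
\end{enumerate}
Here $h$ is smooth and $\|h\|\le2M$. Near the unit complex numbers it is a function of the arguments, divided by $2\pi$, of the complex parts of its entries. It equals $H_1$ of the first $m+1$ arguments, times a cutoff in the last. This cutoff is $1$ within $P^{-10}$ of $1/(\lambda-1)$, and $0$ within $P^{-10}$ of $(P-4)/(\lambda-1)$ and of $(P-4)^2/(\lambda-1)$.

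Every operation is a composition of time-one maps of smooth vector fields: shears, scalings, quarter turns, radial flows and right multiplications. For the circle variable use $e^{2\pi\mathbf iy}=(e^{2\pi\mathbf iy}\mathbf j)\mathbf j^{-1}$, each factor being the exponential of $\pi/2$ times an imaginary unit. The fields of instruction $l$ are multiplied by a cutoff equal to $1$ for $|\tilde w-\alpha_l|\le0.01$ and to $0$ for $|\tilde w-\alpha_l|\ge0.02$.

Add a phase $\theta\in\R/\mathbb Z$ with $\dot\theta=1$. Run the fields one after another, with bump functions of $\theta$ of integral $1$ separated by idle intervals. This defines a drift $b$ for which one turn of $\theta$ is one step.

Give each of the two circles a companion variable $R$ with $\dot R=-R$, and add $\eps$ times an independent Brownian motion to every coordinate. Embed each pair in the plane by $e^{2\pi(R+i\theta)}$, respectively $e^{2\pi(R+iy)}$. These maps are conformal, so no It\^o correction arises. Outside a large compact part of the model, extend the coefficients smoothly and nondegenerately, with $\sigma=I$ and $b(x)=-x/\|x\|$ far away. Assumptions 1--3 hold, with $d=9m+25$.

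\paragraph{The averaged force.}
We observe the steps at the first passages of $\theta$ through the integers. Put $\nu_N=\rho^{21N}$. A \emph{history of level $N$} is a solution of $dX=b\,dt+d\omega$ on $[-10T_N,0]$, in the model coordinates, such that:
\begin{itemize}
\item on each interval $[k,k+1]$, the oscillation of $\omega$ is less than $\nu_N$ (``the noise is small'') and that of $z$ is less than $3\nu_N$;
\item at the steps, $|x|,|x^-|<3$, \ $|w|,|w^-|,|\tilde w|<10$, \ $|E_i|<4$, \ $\frac12<|q_i|<\frac32$, and $|R|<1$;
\item the first $3T_N$ steps contain an $N$-block ending in $I_N$.
\end{itemize}
Let $\G_N$ be the set of end points of such histories. For large $N$, Gronwall's inequality bounds the errors per step by $C\nu_N\le\rho^{20(N+1)}$. Then $\G_{N+1}\subset\G_N$ by Lemma 5. Also $\G_N$ is open, since $\omega$ can be perturbed at the last moment. Define
\[
\gamma_j=(2s_{3j-3})^{2P^3}/T_{3j-2},\qquad g_j=\gamma_jr_j/5,\qquad\Theta=\rho^{-6P^3}.
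\]
The ratios $\gamma_j/\gamma_{j+1}$ and $g_j/g_{j+1}$ are $\Theta^{1+o(1)}$, and $L\gg\Theta^2$.

\head{Lemma 9}
Let $j$ be large and $3j+10\le N\le3P^2j+10$. Suppose $X(0)\in\G_N$, and prefix a history to the path. As long as the noise is small and $z$ stays in the cylinder of a cell of level $j$, the process is in $\G_N$ at integer times. Moreover, let $F(t)$ be the average of the $z$-component of $b$ over $[t-T_N,t]$. Then
\[
F=F_{j-1}+F_j+F_{j+1}+F',\qquad\|F'\|\le5M\gamma_{j+2}.
\]
Here $F_i$ is $(1+o(1))\gamma_i$ times an average of values of $H_i$, taken within $P^{-80}r_i$ of $z(t)$ and within $P^{-80}\ell_i$ of $y(t)$.

\head{Proof}
The bounds on the variables persist, and Lemmas 5 and 8 apply. So after the first $6T_N$ steps, inside every $(N-1)$-block, instruction $l$ is executed exactly at the times of index $l\le4$. By then $|q_i|=1+O(\nu_N)$.

We claim that an $n$-block with $n\le N-1$ multiplies $q_i$ on the right by
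\[
B_n=\exp\big(2\pi\mathbf i(P-4)^n\zeta_i\big),
\]
with $P-2$ in place of $P-4$ when $i=m+1$, and that it restores $E_i$ if initially $|E_i|\le1.5$. The instructions at its two ends are not counted. This is clear for $n=0$.

In an $(n+1)$-block, instruction 1 stores the current value $q$ of $q_i$ and leaves $|E_i|\le1.1$. At instruction 2 we therefore have $\bar E_iq_i=B_n+O(1/K)$. Since $\mathbf jB_n\mathbf j^{-1}=B_n^{-1}$, the value $q$ is recovered in instruction 3, which then restores $E_i$. The third sub-block contributes $B_n^{-1}$, as does the fourth when $i\ne m+1$, and all others contribute $B_n$. This proves the claim.

The errors, including those due to the motion of $z$ and $y$, grow by a factor $O(KP^2)$ per level. They remain far below $1/K$.

Thus at levels $n\le N-2$ the function $h$ vanishes unless $n=3i-3$ for some $i$. In that case, once every $T_{n+1}$ steps, $z$ is displaced by $(1+o(1))(2s_n)^{2P^3}$ times an average of nearby values of $H_i$. Here we used that the position at index 2 is $-2+O(\rho^{1/3})$. At higher levels the displacement is at most $3M(4s_{N-1})^{2P^3}$, at most once every $T_{N-1}$ steps.

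The fields $H_i$ with $i\le j-2$ vanish near the cylinder. So every displacement is at most $\rho^{5P^3j}\ll\nu_N$. Since a displacement depends only on the past, the condition on $z$ in the definition of a history persists, by induction on the steps. Summing the displacements gives the formula for $F$. \qed

In this situation the process $\hat z(t)=z(0)+\int_0^tF\,ds+\eps B_z(t)$ differs from $z(t)$ by at most $CT_N\rho^{5P^3j}\ll P^{-80}r_{j+2}$. Below we apply It\^o's formula and Girsanov's theorem to $\hat z$ and state the conclusions for $z$.

Note also that $\G_N$ contains states with any prescribed $z$ in the cylinder. To see this, run an exact clock and hold $z$ fixed by a control. After a transient this control is smaller than $\nu_N$.

\section{Proof of Theorem 2}

Having fixed $P$ and $\eta$, fix a large $j_0$. Let $J\to\infty$ and put
\[
\eps^2=\Theta^{1/2}\gamma_J\ell_J,\qquad N(j)=3\min(P^2j,J)+10,\qquad\ex{t}=e^{-t/\eps^2}.
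\]
The ratio $g_J/\eps^2$ is a constant times $(\lambda'/\lambda)^J$, whereas $\ln(1/\eps)$ grows linearly in $J$. Hence constants and powers of $\eps$ can be absorbed into factors $\ex{o(g_{J+1})}$, which we do without comment.

For $j_0\le j\le J$ and $N\in\{N(j-1),N(j)\}$, Lemma 9 applies to cells of level $j$. Also $\nu_N^2\gg g_j$, so the probability that the noise fails to be small on a unit interval is at most $\ex{100g_j}$.

In each cell define
\[
\Omega=\{\varrho\le0.3,\ |u_1|\le0.4\},\qquad D^\pm=\{0.25\le\pm u_1\le0.46,\ \|u^\perp\|\le0.31\}.
\]
Let $O^\pm$ and $Q^\pm$ be the balls of radius $P^{-30}$ about $\pm0.27e_1$ and $\pm0.43e_1$. They lie just inside and just outside the slopes.

Say that $S$ \emph{leads to $S'$ at cost $c$} if, from every state of $\G_N\cap\{z\in S\}$, the process visits $\G_N\cap\{z\in S'\}$ at an integer time less than $\eps^{-3}$ with probability at least $\ex c$. By stationarity, the $\mu^\eps$-measure of the second set is then at least $\eps^3\ex c$ times that of the first.

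\head{Lemma 10}
In a cell of level $j$, with $N$ as above:
\begin{itemize}
\item[(i)] Suppose $\|F\|\le\mathsf f$ near a path of length $l=O(r_j)$ in the cylinder, where $\gamma_{j+2}\le\mathsf f\le3M\gamma_j$. Then $z$ follows the path, within $P^{-70}r_{j+1}$, at cost $(2+o(1))\mathsf fl+o(g_{j+1})$.
\item[(ii)] $D^\pm$ leads to $O^\pm$ at cost $o(g_j)$.
\item[(iii)] In (ii) one may start in $\G_{N(j-1)}$ and finish in $\G_{N(j)}$.
\item[(iv)] If $j<J$, then $O^\pm$ leads to $Q^\pm$ at cost $(1+o(1))g_j$.
\end{itemize}

\head{Proof}
Suppose an adapted control $\mathsf u$, with $\frac12\int\|\mathsf u\|^2dt\le S$, achieves an event with probability at least $\frac12$. By Girsanov's theorem and Chebyshev's inequality, the event has uncontrolled probability at least $\frac14\ex{S+C\eps\sqrt S}$. The controls below are much smaller than $\nu_N$. Their durations $t$ satisfy $\eps^2t\le C_Pr_j^2\eps^2/g_j$, so the Brownian displacement of $z$ is negligible as $J\to\infty$.

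(i) Use $\mathsf u=\mathsf f\,\mathsf t-F$, where $\mathsf t$ is the unit tangent of the path. Then $\|\mathsf u\|\le2\mathsf f$, and the duration is $l/\mathsf f$.

(ii) Push $u_1$ towards $\pm0.27$ and $u^\perp$ towards $0$, each with a control of size $\gamma_j/P$. In $D^\pm$ the walls of the cell and of its parent push towards the axis, and the slope pushes towards $O^\pm$. The remaining forces are $o(\gamma_j/P)$. The energy is $O(\gamma_jr_j/P)$.

(iii) We may assume $N(j-1)<N(j)$. Then $J>P^2(j-1)$, so $\eps\le g_j^{P^2/3}$. With probability close to $1$, the Brownian noise has oscillation at most $\eps^{1/2}$ on each unit interval.

Treat $n=N(j-1),\dots,N(j)-1$ in turn. Wait for a complete $n$-block. During the next idle interval, move the clock to the end state of an exact $n$-block whose end position differs from the current one by at most $g_j$. This needs a control of size $Cg_j$, with a constant $C$ independent of $j$. By Lemma 5(iii), we can choose the new position so that its $\phi_n$-orbit reaches $\{|\xi|\le1.9|\rho_n|\}$ in $O(P\ln(1/g_j))$ steps.

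The errors in Lemma 5(i) are at most $3\eta_n+C\rho^{-3n}\eps^{1/2}$. They are amplified by at most $g_j^{-O(P)}$, and so remain $o(\rho)$. Lemma 5(ii) now gives an $(n+1)$-block ending in $I_{n+1}$.

Finally wait a time $10T_{N(j)}$. Lemma 9 applies throughout with $N=N(j-1)$. It shows that $z$ moves by less than $P^{-80}r_j$ and that the last stretch is a history of level $N(j)$. The total energy is at most $Cg_j^2=o(g_j)$.

(iv) Follow the axis, as in (i), with $\mathsf f=\gamma_j/P$ off the slope and $\mathsf f=(1+o(1))\gamma_j$ on it. The cost is $(2+o(1))\gamma_j\cdot0.1r_j$.

On the left slope this requires $\chi(y/\ell_j)=0$. While approaching the slope, steer $y$ to a multiple of $\ell_j$, at cost at most $C_P\,g_j(\ell_j/r_j)^2=o(g_j)$. Then condition on the event that the Brownian motion driving $y$ moves $y$ by less than $\ell_j/20$ during the whole time, which is $O(Pr_j/\gamma_j)$. This event is independent of the other noises, and has probability at least
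\[
c\exp\big(-CP\eps^2r_j/(\gamma_j\ell_j^2)\big)=\ex{o(g_j)},
\]
because $\eps^2\le\Theta^{-1/3}\gamma_j\ell_j$ for $j<J$. \qed

We say that $z$ \emph{climbs} the wall, or a slope, if it starts in the lowest fraction $P^{-10}$ of that band, in the coordinate $\varrho$ or $|u_1|$, and reaches the top without leaving the band and with small noise. For the wall we require $z$ to stay in $\Omega$, and for a slope in $D^\pm$.

\head{Lemma 11}
From any state of $\G_N$, the probability of climbing the wall or a slope of a cell of level $j$ is at most $\ex{0.9g_j}$. For the left slope of a cell of level $J$ it is at most $\ex{Mg_J/10}$.

\head{Proof}
If a process $Z$ has drift at most $-f$ and variance rate at most $v\eps^2$, then $\exp(2fZ/v\eps^2)$ is a local supermartingale. So $Z$ rises by $t$ with probability at most $\ex{2ft/v}$.

For a slope take $Z=\pm\hat z_1$. The walls have no axial component there, so $f=(1-o(1))\gamma_j$, $v=1$ and $t=(0.1-o(1))r_j$.

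For the wall let $Z$ be the distance from $\hat z$ to the curve of the cell. The slopes push orthogonally to its gradient. The It\^o term is $O(\eps^2m\lambda/r_j)=o(\gamma_j)$. So $f=(2-o(1))\lambda\gamma_j$, $v=1$ and $t=(0.1-o(1))r_j/\lambda$.

For the last claim, choose a smooth $1$-periodic $\underline\chi$ with values in $[0,1]$ and mean $\frac12$, supported in $(0.21,0.79)$ modulo $1$. On the left slope, $-\hat z_1$ has drift at most $-0.9M\gamma_J\underline\chi(y/\ell_J)$. Let $U$ be periodic, with mean zero and
\[
\tfrac{\eps^2}2U''(y)=0.9M\gamma_J\big(\underline\chi(y/\ell_J)-\tfrac12\big).
\]
Then $|U'|\le2M\Theta^{-1/2}\le1$ and $|U|\le\ell_J=o(r_J)$. Take $Z=-\hat z_1+U(y)$, with $f=0.45M\gamma_J$ and $v=2$. \qed

So at level $J$ the left exit of a cell is harder than the right one. At coarser levels the two barriers are nearly equal, and we now show that they pass this bias upwards, reversing its sign each time. Write
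\[
\ms_j(S)=\mu^\eps(\G_{N(j)}\cap\{z\in S\}),\qquad K_J=Mg_J/10,\qquad K_j=0.9g_j\ \ (j<J).
\]

\head{Lemma 12}
For $j_0\le j\le J$, every cell of level $j$ satisfies, with the sign $e=(-1)^{J-j}$,
\begin{equation}\label{lean}
\ms_{j-1}(Q^e)\ge\ex{K_j-g_j/2}\,\ms_{j-1}(D^{-e}).
\end{equation}
If $j<J$, then also
\begin{equation}\label{ports}
\ms_j(O^{-e})\le\ex{0.7g_j}\,\ms_j(O^e).
\end{equation}

\head{Proof}
Let $j=J$. By Lemma 10, $D^-$ leads to $O^-$, and then straight along the axis to $Q^+$, at total cost $O(\lambda g_J)$. This is less than $K_J-g_J$, which gives (\ref{lean}).

Now let $j<J$, assume (\ref{lean}) for the children, and work with $N=N(j)$. Travel along the curve of the cell from the end $-e$ to the end $e$, and number the children in this order. Each child is entered on its side $e$ and left on its side $-e$. Put
\[
p_i=\ms_j(Q_i^{-e})>0,\qquad p^*=\max_ip_i.
\]

Let $\Omega^0$ be the part of $\Omega$ where $\varrho\le0.2+P^{-10}$ or $|u_1|\ge0.29$. It leads to $\bigcup_iQ_i^{-e}$ at cost $o(g_j)$. Indeed, first reach the curve by Lemma 10(ii), or by Lemma 10(i) along a normal. Then follow it for a length $O(r_j)$, with $\mathsf f=3M\gamma_{j+1}$. From the rest of $\Omega$ the same route costs at most $3g_j$. Hence
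\begin{equation}\label{mass}
\ms_j(\Omega^0)\le\ex{-o(g_j)}p^*,\qquad\ms_j(\Omega)\le\ex{-4g_j}p^*.
\end{equation}

Fix $i<L$. Let $\mathcal E_0$ be the event that the process starts in $\G_N\cap\{z\in Q_i^{-e}\}$ and visits $\G_N\cap\{z\in O^e_{i+1}\}$ at an integer time less than $\eps^{-3}$. Between these two children the curve has length $O(r_{j+1})$, and near it $\|F\|\le5M\gamma_{j+2}$. Lemma 10(i) and (ii) therefore give $\mathbb P(\mathcal E_0)\ge\ex{o(g_{j+1})}p_i$.

For this event to recur, $z$ must return from $O_{i+1}^e$ to $Q_i^{-e}$. The slope on the side $e$ of child $i+1$ spans the whole cross-section of the tube $\Omega$ and separates these two sets. By Lemma 9 the process stays in $\G_N$, at integer times, while the noise is small and $z\in\Omega$. So one of the following begins at some integer time, from a state of $\G_N$:
\begin{itemize}
\item $z\in\Omega$, and the noise is not small on the next unit interval;
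\item $z\in\Omega^0$, and it climbs the wall or a slope of the cell;
\item $z\in D^e_{i+1}$, and it climbs that slope of child $i+1$.
\end{itemize}
For a climb, take the last integer time at which $z$ is no higher than the lowest fraction of the band.

Lemmas 2 and 11, together with (\ref{mass}) and the induction hypothesis, yield
\begin{align*}
\ex{o(g_{j+1})}p_i&\le\ex{K_{j+1}}\ms_j(D^e_{i+1})+\ex{0.85g_j}p^*\\
&\le\ex{g_{j+1}/2}p_{i+1}+\ex{0.85g_j}p^*.
\end{align*}
Consequently
\[
p_i\ge\ex{0.8g_j}p^*\quad\Longrightarrow\quad p_{i+1}\ge\ex{-g_{j+1}/3}p_i.
\]
This forces $p^*=p_L$. It also forces $p_1<\ex{0.8g_j}p_L$. Otherwise iteration would give $p_L>p^*$, because $(L-1)g_{j+1}/3>g_j$.

By Lemma 10(i), $O^{-e}$ leads to $Q_1^{-e}$, and $Q_L^{-e}$ leads to $O^e$, each at cost $o(g_j)$. This proves (\ref{ports}). Finally, Lemma 10(iv), (\ref{ports}) and Lemma 10(iii) give in turn
\begin{align*}
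\ms_{j-1}(Q^e)\ge\ms_j(Q^e)&\ge\ex{1.01g_j}\ms_j(O^e)\\
&\ge\ex{0.31g_j}\ms_j(O^{-e})\ge\ex{0.4g_j}\ms_{j-1}(D^{-e}),
\end{align*}
which is (\ref{lean}). \qed

\head{Proof of Theorem 2}
Fix a cell of level $j_0$. For $J\ge P^2j_0$, the sets $S^\pm=\G_{N(j_0)}\cap\{z\in O^\pm\}$ do not depend on $J$. They are bounded, open and nonempty. By (\ref{ports}), the quantity
\[
\eps^2\ln\mu^\eps(S^+)-\eps^2\ln\mu^\eps(S^-)
\]
is at least $0.7g_{j_0}$ when $J-j_0$ is even, and at most $-0.7g_{j_0}$ when $J-j_0$ is odd. If $W^\eps$ converged locally uniformly to some $W$, this quantity would converge to $\inf_{S^-}W-\inf_{S^+}W$. So $W^\eps$ has two distinct limit points in Lemma 1. They differ at some $x$, and they are distinct rate functions for two subsequences of $\mu^\eps$. \qed

\noindent\textbf{Remark:} By Theorem 1, the space $(\M,\delta)$ of this example has positive one-dimensional Hausdorff measure. It is part of the Mather quotient of the smooth Lagrangian $\frac12(v-b)^Ta^{-1}(v-b)$ on $\R^d$. So the vanishing of this measure, raised by Mather \cite{Mat} and proved in low dimensions in \cite{FFR}, fails for $C^\infty$ Lagrangians in high dimension. We make no claim about whether the quotient is totally disconnected.

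\end{document}
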